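\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{ad-hoc-item}[theorem]{  }

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\uI}{\underline{i}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\ee}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
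\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\diag}{diag}

\title[CLT for star-generators, and Gauss--Poisson matrices]
{The central limit theorem for star-generators of $S_{\infty}$
under an arbitrary Thoma character, and the law of a
Gauss--Poisson matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under an extremal character of the infinite symmetric group, the
star-generators $(1,n+1)$, centered by their operator-valued mean,
satisfy a central limit theorem. The limit law was identified by
Biane for the regular character, by K\"ostler and Nica for the block
characters, and by Campbell, K\"ostler and Nica for Thoma parameters
consisting of finitely many $\alpha_i$'s of sum $1$.

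We identify the limit for every extremal character, and for any
number of non-commuting variables. It is the distribution of
explicit, possibly infinite, matrices. Two non-zero Thoma parameters
are coupled by a classical, bosonic or fermionic Gaussian entry. The
mass $1-\sum\alpha_i-\sum\beta_j$ creates one more row and column,
which are not Gaussian: they come from a Poisson system of particles,
each carrying its own semicircular system. We also prove a rate of
convergence of optimal order for characteristic functions, uniform in
the character, and we show that the limit law has a density unless the
character is the trivial one or the sign.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The limit law for an arbitrary extremal character.}

$\ $

\noindent
Let $S_{\infty}$ be the group of finitely supported permutations of
$\bN=\{1,2,\ldots\}$, with its star-generators $\gamma_n=(1,n+1)$.
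By Thoma's theorem \cite{Th1964}, the extremal characters of
$S_{\infty}$ are indexed by the pairs $\omega=(\alpha,\beta)$ of
non-increasing sequences in $[0,1]$ with
$\sum\alpha_i+\sum\beta_j\le 1$. We fix such an $\omega$ for the
whole paper, and encode it as follows. List the non-zero numbers
among the $\alpha_i$ and the $-\beta_j$, with multiplicity and by
non-increasing absolute value, as $(w_i)_{i\in I}$. Here $I$ is
empty, or $\{1,\ldots,d\}$, or $\bN$. Put
\[
J:=I\cup\{0\},\qquad w_0:=0,\qquad m_i:=|w_i|\ \ (i\in I),\qquad
m_0:=1-\sum_{i\in I}m_i .
\]
The elements of $J$ are called {\em colours}. A colour $i$ is
{\em odd}, with $\ee_i:=-1$, if $w_i<0$. Otherwise it is {\em even},
with $\ee_i:=1$. The character indexed by $\omega$ is
\begin{equation} \label{eqn:thoma}
\chi(\sigma)=\prod_{\substack{C \text{ cycle of }\sigma\\ |C|\ge 2}}
\ps_{|C|},\qquad\text{where }\ \ps_k:=\sum_{i\in I}m_iw_i^{k-1}.
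\end{equation}

Let $(\cM,\tr)$ be the tracial von Neumann algebra generated by the
GNS representation of $\chi$, and let $u_n\in\cM$ be the image of
$\gamma_n$. The averages $(u_1+\cdots+u_n)/n$ converge strongly to a
selfadjoint contraction $A$ (see Section 2). We study the law $\mu_n$,
with respect to $\tr$, of
\begin{equation} \label{eqn:sn}
s_n:=\frac{v_1+\cdots+v_n}{\sqrt n},\qquad\text{where }v_j:=u_j-A .
\end{equation}

For $\omega=0$, Biane \cite{Bi1995} found that $\mu_n$ tends to the
semicircle law. For $\alpha_1=\cdots=\alpha_d=1/d$, where $A=1/d$,
K\"ostler and Nica \cite[Theorem 1.1]{KoNi2021} proved that the limit,
convolved with $N(0,1/d^2)$, is the law of a $d\times d$ GUE matrix.
In \cite[Remark 1.3(3)]{KoNi2021} they asked about the other extremal
characters. The best answer known to us is that of Campbell,
K\"ostler and Nica \cite[Theorems 2.5 and 2.9]{CaKoNi2022}. They use
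the centering (\ref{eqn:sn}), and identify the limit as the law of a
``traceless CCR-GUE matrix'' when $I$ is finite, $\beta=0$ and $m_0=0$.

We remove all three restrictions. The limit is the law of a matrix
$M$ indexed by $J$, which we call the {\em Gauss--Poisson matrix} of
$\omega$ and construct in Definitions \ref{def:factors} and
\ref{def:matrices}. For distinct $i,j\in I$, its $(i,j)$-entry is a
complex Gaussian variable if $w_i=w_j$, a bosonic oscillator if
$w_i\neq w_j$ have the same sign, and a fermionic oscillator if they
have opposite signs. In addition, each $i\in I$ holds a Poisson
number of particles, of mean $m_0/m_i$. The entries $(0,i)$ and
$(i,0)$ pick up and put down one particle, and the entry $(0,0)$ is a
semicircular variable which belongs to the particle being held.

\begin{theorem} \label{thm:main}
Let $\omega$ be any Thoma parameter.

(1) The laws $\mu_n$ converge, weakly and in moments, to the law
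$\mu_{\omega}$ of the Gauss--Poisson matrix of $\omega$.

(2) For all $n\in\bN$ and $\theta\in\bR$,
\begin{equation} \label{eqn:rate}
\Bigl|\int_{\bR}e^{\im\theta t}\,d\mu_n(t)
-\int_{\bR}e^{\im\theta t}\,d\mu_{\omega}(t)\Bigr|
\le(1-\ps_3)\,\frac{|\theta|^3}{\sqrt n}
\le\frac{|\theta|^3}{\sqrt n}.
\end{equation}

(3) If $\chi$ is the trivial or the sign character, then
$\mu_{\omega}=\delta_0$. For every other extremal character,
$\mu_{\omega}$ is absolutely continuous with respect to Lebesgue
measure.
\end{theorem}

In the simplest cases which involve particles or fermions, the
answer can be stated in terms of classical random variables.

\begin{corollary} \label{cor:examples}
Let $0<a<1$ and $c:=a(1-a)$.

(1) Suppose that $\alpha_1=a$ is the only non-zero Thoma parameter.
Take independent random variables $N,\xi,y_1,y_2,\ldots$, where $N$ is
Poisson of mean $(1-a)/a$, $\xi$ has law $N(0,c)$, and the $y_j$ are
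centered semicircular of variance $1-a$. Then, for bounded Borel $f$,
\begin{equation} \label{eqn:arrow}
\int_{\bR}f\,d\mu_{\omega}=a\,\bE\Tr f(H_N),\qquad
H_N:=\begin{bmatrix}
\xi&\sqrt a&\cdots&\sqrt a\\
\sqrt a&y_1&&0\\
\vdots&&\ddots&\\
\sqrt a&0&&y_N
\end{bmatrix},
\end{equation}
with $\Tr$ the non-normalized trace. The density of $\mu_{\omega}$ is
\begin{equation} \label{eqn:density}
t\mapsto\frac{a}{\sqrt{2\pi c}}\,
\bE\Bigl[F'(t)\,e^{-F(t)^2/(2c)}\Bigr],\qquad
F(t):=t-\sum_{j=1}^N\frac{a}{t-y_j}.
\end{equation}

(2) Suppose that $\alpha_1=a$ and $\beta_1=1-a$. Then
\[
\mu_{\omega}=N(0,c)*
\bigl(c\,\delta_{-1}+(1-2c)\,\delta_0+c\,\delta_1\bigr).
\]
\end{corollary}

\begin{remark} \label{rem:intro}
(1) The existence of a limit follows from known principles: the
exchangeable CLT of Bo\.zejko and Speicher \cite[Theorem 0]{BoSp1996},
or \cite[Theorem 9.4]{Ko2010}, together with the properties of $A$
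from \cite{Ok1999,GoKo2010}. What is new in Theorem \ref{thm:main}(1)
is the identification of the limit. As far as we know, parts (2) and
(3) are also new in the setting of \cite{CaKoNi2022}. For block
characters, the density is described in \cite[Remark 1.3(1)]{KoNi2021}.

(2) The factor $1/\sqrt n$ in (\ref{eqn:rate}) cannot be replaced
by one of smaller order; see Remark \ref{rem:sharp}.

(3) Bufetov \cite{Bu2011} and M\'eliot \cite{Me2011} proved central
limit theorems for the row and column lengths of the random Young
diagrams attached to Thoma characters. Those observables are central
in the finite group algebras, and are different from the $s_n$.
\end{remark}

\subsection{Gauss--Poisson matrices, and the multi-variate theorem.}

$\ $

\noindent
We use $*$-probability spaces with a $\mathbb{Z}_2$-grading, whose
states vanish on odd elements. In the {\em graded tensor product} of
such spaces, homogeneous elements of different factors anticommute if
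both are odd, and commute otherwise. The state is the product state.
Fix $r\in\bN$. The index $p$ below runs through $\{1,\ldots,r\}$.

\begin{definition} \label{def:factors}
Let $\cA$ be the algebraic graded tensor product of the following
spaces. A space is purely even unless a grading is specified.

\vspace{4pt}

(a) {\em The diagonal factor.} It is generated by independent
standard normal variables $z_i^{(p)}$, $i\in J$, and by the standard
normal variables
\[
\zeta^{(p)}:=\sum_{i\in J}\ee_i\sqrt{m_i}\,z_i^{(p)} .
\]
For $i\in I$ we put $g_{ii}^{(p)}:=\sqrt{m_i}\,z_i^{(p)}$.

\vspace{4pt}

(b) {\em One factor for each $p$ and each $i<j$ in $I$.} It is
generated by $g=g_{ij}^{(p)}$ and $g^{*}=:g_{ji}^{(p)}$, as follows.
\begin{itemize}
\item If $w_i=w_j$, then $g$ is a rotation invariant complex Gaussian
variable with $\bE|g|^2=m_i$.
\item If $\ee_i=\ee_j$ and $m_i>m_j$, then $g$ acts on the span of
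orthonormal vectors $e_0,e_1,\ldots$ by
$ge_n=\sqrt{(m_i-m_j)(n+1)}\,e_{n+1}$. The state is
$\sum_{n\ge0}(1-q)q^n\langle\,\cdot\,e_n,e_n\rangle$, with $q=m_j/m_i$.
\item If $\ee_i\neq\ee_j$, then
$g=\sqrt{m_i+m_j}\,
\bigl[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr]$, and $g$ is
odd. The state has density matrix $\diag(m_j,m_i)/(m_i+m_j)$.
\end{itemize}

\vspace{4pt}

(c) {\em One factor for each particle.} The {\em places} are the
couples $(i,p)$ with $i\in I$, which have the parity of $i$, and an
even place $\star$. Each particle has a starting place. The numbers
of particles starting at the places $(i,p)$ are independent Poisson
variables of means $m_0/m_i$. We consider two versions of the
system, with no particle and with exactly one particle starting at
$\star$.

Let $S_1,\ldots,S_r$ be free centered semicircular elements of
variance $m_0$, with respect to a trace $\tau$. The algebra of a
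particle is the tensor product of the unital algebra generated by
matrix units $e_{x,y}$, indexed by places, with the unital algebra
generated by the $S_p$. The element $e_{x,y}\otimes S$ is odd exactly
when $x$ and $y$ have different parities. For a particle starting at
$x$, the state is $\tau$ applied to the $(x,x)$-entry.
\end{definition}

\begin{definition} \label{def:matrices}
For given Poisson numbers, let $\Omega$ be the GNS vector of $\cA$.
For $b=e_{x,y}\otimes S$, let $\Lambda(b)$ be the sum of the copies of
$b$ over all particles. A copy of $b$ annihilates $\Omega$ unless its
particle starts at $y$. So only finitely many terms act non-trivially
on any vector of $\cA\Omega$, and $\Lambda(b)$ is an operator on
$\cA\Omega$, with formal adjoint $\Lambda(b^{*})$. For $i\in I$ put
\begin{gather*}
g_{i0}^{(p)}:=\sqrt{m_i}\,\Lambda(e_{(i,p),\star}\otimes1),\qquad
g_{0i}^{(p)}:=\sqrt{m_i}\,\Lambda(e_{\star,(i,p)}\otimes1),\\
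g_{00}^{(p)}:=\Lambda(e_{\star,\star}\otimes S_p).
\end{gather*}
The {\em Gauss--Poisson matrices} $M_1,\ldots,M_r$ are defined by
\begin{equation} \label{eqn:M}
G_p:=\bigl[g_{ij}^{(p)}\bigr]_{i,j\in J},\qquad
W:=\diag(w_i)_{i\in J},\qquad M_p:=G_p-\zeta^{(p)}W .
\end{equation}

For a polynomial $X$ in the entries and in the variables from (a),
let $\varphi_i(X)$ be the average of $\langle X\Omega,\Omega\rangle$
over the Poisson numbers. Here no particle starts at $\star$ if
$i\in I$, and one particle starts at $\star$ if $i=0$. For matrices
$Y_1,\ldots,Y_k$ from (\ref{eqn:M}) we put
\begin{equation} \label{eqn:Phi}
\Phi(Y_1\cdots Y_k):=
\sum_{\substack{i_0,\ldots,i_k\in J\\ i_k=i_0}}
m_{i_0}\,\varphi_{i_0}\bigl((Y_1)_{i_0i_1}\cdots
(Y_k)_{i_{k-1}i_k}\bigr).
\end{equation}
In short, $\Phi(Y)=\sum_im_i\varphi_i(Y_{ii})$. When $r=1$ we write
$M=M_1$, and the {\em law} of $M$ is the probability measure with
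moments $\Phi(M^k)$.
\end{definition}

\begin{theorem} \label{thm:multi}
Let $\iota:\{1,\ldots,r\}\times\bN\to\bN$ be injective. Put
\[
s_{p,n}:=\frac{v_{\iota(p,1)}+\cdots+v_{\iota(p,n)}}{\sqrt n}
\quad(1\le p\le r),\qquad s_{0,n}:=A,\qquad M_0:=W .
\]
For every $k\in\bN$ and $\ell:\{1,\ldots,k\}\to\{0,1,\ldots,r\}$, the
series (\ref{eqn:Phi}) for the word $M_{\ell(1)}\cdots M_{\ell(k)}$
converges absolutely, and
\begin{equation} \label{eqn:multi}
\lim_{n\to\infty}\tr\bigl(s_{\ell(1),n}\cdots s_{\ell(k),n}\bigr)
=\Phi\bigl(M_{\ell(1)}\cdots M_{\ell(k)}\bigr).
\end{equation}
\end{theorem}

\begin{remark} \label{rem:special}
(1) The diagonal entries $\xi_i^{(p)}:=(M_p)_{ii}$, $i\in I$, satisfy
\begin{equation} \label{eqn:cov}
\bE\bigl[\xi_i^{(p)}\xi_j^{(p')}\bigr]
=1_{p=p'}\,(m_i1_{i=j}-w_iw_j),\qquad
\bE\bigl[\xi_i^{(p)}\zeta^{(p')}\bigr]=0 .
\end{equation}
Thus, in the identity $M_p+\zeta^{(p)}W=G_p$, the $\zeta^{(p)}$ are
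independent of all the entries of $M_1,\ldots,M_r$. This identity
extends the convolution formula of K\"ostler and Nica to every
$\omega$. Indeed, for $\alpha_1=\cdots=\alpha_d=1/d$ the $G_p$ are
independent GUE matrices and $W=1/d$, and one recovers Theorems 1.1
and 1.7 of \cite{KoNi2021}. For $r=1$, $I$ finite, $\beta=0$ and
$m_0=0$, the matrix $M$ is the traceless CCR-GUE matrix of
\cite{CaKoNi2022}. For $\omega=0$ only the particle at $\star$ is
left, and one recovers Biane's semicircular system.

(2) The Gaussian part of the model follows \cite{CaKoNi2022}. The
derivation of the traceless GUE from a quantum CLT appears already in
\cite{Ku1999}, and the fermionic entries are the ones suggested by the
anticommuting CLT of \cite{Wa1978}. The sums $\Lambda(b)$ are quantum
Poisson variables, in the spirit of \cite{HuPa1984}. To see why they
should occur, split $m_0$ into $L$ equal weights. Each of the $L$
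oscillators joining them to a colour $i$ is then excited with
probability close to $m_0/(Lm_i)$. This resembles the low density
limit of a Bose gas, where quantum Poisson processes are known to
arise (see e.g.\ \cite{Pe2003}). The proofs do not use this heuristic.
\end{remark}

\subsection{In the background: partitions and closed walks.}

$\ $

\noindent
We prove Theorem \ref{thm:multi} by writing both sides of
(\ref{eqn:multi}) as the same sum over partitions and walks.

\begin{notation} \label{def:partitions}
(1) Let $\cP_{\le2}(k)$ be the set of partitions of $\{1,\ldots,k\}$
into singletons and pairs. Two pairs {\em cross} if they can be
written as $\{a,b\},\{a',b'\}$ with $a<a'<b<b'$. For
$\pi=\{V_1,\ldots,V_h\}\in\cP_{\le2}(k)$ put
\[
\bu(\pi):=\chi(\gamma_{j(1)}\cdots\gamma_{j(k)}),
\qquad\text{where }t\in V_{j(t)} .
\]
Renumbering the blocks conjugates the product, so $\bu(\pi)$ is well
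defined.

(2) Given {\em labels} $\ell:\{1,\ldots,k\}\to\{0,\ldots,r\}$, an
{\em $\ell$-pair} is a pair $\{a,b\}$ with $\ell(a)=\ell(b)\neq0$.
If all pairs of $\pi$ are $\ell$-pairs, we put
\[
c_{\ell}(\pi):=\sum_{\pi'}(-1)^{|\pi'|},
\]
where $\pi'$ runs through the partitions of
$\{t:\{t\}\in\pi,\ \ell(t)\neq0\}$ into $\ell$-pairs, and $|\pi'|$ is
the number of blocks. (The empty set has one such partition.)
Otherwise $c_{\ell}(\pi):=0$.

(3) We also view $\pi$ as an involution, and define a permutation
$f_{\pi}$ of $\{0,\ldots,k\}$ by
\[
f_{\pi}(t):=\pi(t+1)\ \text{ for }t<k,\qquad f_{\pi}(k):=0 .
\]
A cycle of a permutation $f$ is {\em increasing} if it can be written
as $(t_1,\ldots,t_q)$ with $t_1<\cdots<t_q$. Equivalently, it contains
exactly one $t$ with $f(t)\le t$.
\end{notation}

\begin{definition} \label{def:walks}
A {\em closed walk} is a tuple $\uI=(i_0,\ldots,i_k)\in J^{k+1}$ with
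$i_k=i_0$. Its {\em step} $t\in\{1,\ldots,k\}$ goes from $i_{t-1}$ to
$i_t$, and is {\em odd} if these two colours have different parities.
Put $Z:=\{t\in\{0,\ldots,k\}:i_t=0\}$. For $\pi\in\cP_{\le2}(k)$ we
write $\pi\sim\uI$ when the following hold.
\begin{itemize}
\item[(i)] For every $t$, step $\pi(t)$ is the reverse of step $t$.
Equivalently, $\uI$ is constant on the cycles of $f_{\pi}$.
\item[(ii)] Every singleton $\{t\}$ of $\pi$ has $i_t\neq0$.
\item[(iii)] Every cycle of $f_{\pi}$ contained in $Z$ is increasing.
\end{itemize}
In this case, let $\cro(\uI,\pi)$ be the number of crossings between
those pairs of $\pi$ which consist of odd steps, and put
\[
\wt(\uI,\pi):=(-1)^{\cro(\uI,\pi)}\,m_{i_0}
\prod_{\{a<b\}\in\pi}m_{i_a}\prod_{\{t\}\in\pi}w_{i_t}.
\]
\end{definition}

\begin{proposition} \label{prop:clt}
The limit in (\ref{eqn:multi}) exists, and is equal to
$\sum_{\pi\in\cP_{\le2}(k)}c_{\ell}(\pi)\,\bu(\pi)$.
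\end{proposition}

\begin{proposition} \label{prop:tokens}
For every $\pi\in\cP_{\le2}(k)$,
\[
\sum_{\uI:\,\pi\sim\uI}|\wt(\uI,\pi)|\le1\qquad\text{and}\qquad
\sum_{\uI:\,\pi\sim\uI}\wt(\uI,\pi)=\bu(\pi).
\]
\end{proposition}

\begin{proposition} \label{prop:wick}
For every closed walk $\uI$ and all labels $\ell$,
\begin{equation} \label{eqn:wick}
m_{i_0}\,\varphi_{i_0}\bigl((M_{\ell(1)})_{i_0i_1}\cdots
(M_{\ell(k)})_{i_{k-1}i_k}\bigr)
=\sum_{\pi:\,\pi\sim\uI}c_{\ell}(\pi)\,\wt(\uI,\pi).
\end{equation}
\end{proposition}

\begin{ad-hoc-item}
{\bf Proof of Theorems \ref{thm:multi} and \ref{thm:main}(1),}
{\em from the three propositions.}
Sum (\ref{eqn:wick}) over $\uI$. By Proposition \ref{prop:tokens}, the
sum converges absolutely to $\sum_{\pi}c_{\ell}(\pi)\bu(\pi)$.
Proposition \ref{prop:clt} then gives Theorem \ref{thm:multi}.

Now take $r=1$ and $\ell\equiv1$. For odd $k$, every $c_{\ell}(\pi)$
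is zero. For even $k$ we have
$|\Phi(M^k)|\le\sum_{\pi}|c_{\ell}(\pi)|=2^{k/2}(k-1)!!$, which is the
$k$-th moment of $N(0,2)$. By the method of moments, there is a unique
probability measure $\mu_{\omega}$ with moments $\Phi(M^k)$, and
$\mu_n\to\mu_{\omega}$ weakly. The same bound shows that $e^{C|t|}$ is
$\mu_{\omega}$-integrable for every $C$.
\hfill$\square$
\end{ad-hoc-item}

\subsection{Organization of the paper.}

$\ $

\noindent
Propositions \ref{prop:clt}, \ref{prop:tokens} and \ref{prop:wick} are
proved in Sections 2, 3 and 4, respectively. Section 4 contains the
main step, which matches condition (iii) above with the particle
system. Section 5 gives the rate of convergence. Section 6 treats
absolute continuity and Corollary \ref{cor:examples}.

\section{Review of the centering, and proof of
Proposition \ref{prop:clt}}

The arguments of this section are those of
\cite{BoSp1996,GoKo2010,CaKoNi2022}. We include them to show that
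they need no hypothesis on $\omega$. We write
$\|X\|_q=\tr(|X|^q)^{1/q}$.

A permutation of the indices of the $\gamma_j$ is implemented by a
conjugation. So the trace of a word in the $u_j$ depends only on
which of its indices coincide. Put $A_n:=(u_1+\cdots+u_n)/n$. Since
$u_j^2=1$ and $\tr(u_ju_{j'})=\ps_3$ for $j\neq j'$, we have
\[
\|A_n-A_{n'}\|_2^2=(1-\ps_3)\Bigl|\frac1n-\frac1{n'}\Bigr| .
\]
Hence the selfadjoint contractions $A_n$ converge in $\|\cdot\|_2$,
and therefore strongly, to an element $A\in\cM$.

\begin{lemma} \label{lemma:fresh}
(1) The trace of a word in $A,u_1,u_2,\ldots$ is unchanged if the
occurrences of $A$ are replaced by distinct $u_j$'s which do not occur
in the word.

(2) The trace of a word in $A,v_1,v_2,\ldots$ is unchanged if the
indices are permuted. It vanishes if some $v_j$ occurs exactly once.
\end{lemma}

\begin{proof}
For (1), replace each $A$ by $A_n$ and expand. Apart from a
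proportion $O(1/n)$ of the terms, the new indices are distinct and do
not occur in the word. All such terms have the same trace, and we let
$n\to\infty$.

By (1), traces of words in $A,u_1,u_2,\ldots$ are invariant under
permutations of the indices, and a letter $u_j$ which occurs only once
can be replaced by $A$. Expanding $v_j=u_j-A$ gives (2).
\end{proof}

In particular $\tr(A^k)=\ps_{k+1}$ for $k\ge1$, so that $A$ has law
$\sum_{i\in J}m_i\delta_{w_i}$. Also
\begin{equation} \label{eqn:lowmoments}
\|v_j\|\le2,\qquad\tr(v_j^2)=1-\ps_3,\qquad
\tr(v_j^3)=2(\ps_4-\ps_2).
\end{equation}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:clt}.}
Let $T=\{t:\ell(t)\neq0\}$. Expand the factors $s_{\ell(t),n}$ with
$t\in T$. Group the resulting words according to the partition
$\vartheta$ of $T$ which records the coincidences of indices. The
labels are constant on the blocks of $\vartheta$. Each such
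$\vartheta$ comes from $n^{|\vartheta|}(1+O(1/n))$ words, which all
have the same trace, and this trace is zero if $\vartheta$ has a
singleton. The normalizing factor is $n^{-|T|/2}$. So the limit is the
sum of these traces over the partitions $\vartheta$ of $T$ into
$\ell$-pairs.

Fix such a $\vartheta$, and expand the two letters $v_j=u_j-A$ of one
pair. The two mixed terms have the same trace as the term with two
$A$'s. Therefore
\[
\tr(\cdots v_j\cdots v_j\cdots)
=\tr(\cdots u_j\cdots u_j\cdots)-\tr(\cdots A\cdots A\cdots).
\]
Do this for each pair. Let $\pi'$ consist of the pairs for which the
second term is chosen. Let $\pi\in\cP_{\le2}(k)$ consist of the other
pairs, with all remaining points as singletons. By Lemma
\ref{lemma:fresh}(1), this choice contributes $(-1)^{|\pi'|}\bu(\pi)$.
Summing over $\pi'$ for fixed $\pi$ gives $c_{\ell}(\pi)\bu(\pi)$.
\hfill$\square$
\end{ad-hoc-item}

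\section{Coloured tokens, and proof of Proposition \ref{prop:tokens}}

We combine two known devices. One is the description of $\chi$ by
random colourings, due to Vershik and Kerov \cite{VeKe1981}. The other
is the relation between products of star-generators and the
permutation $f_{\pi}$, which appears in equivalent forms in
\cite[Section 5]{KoNi2021} and \cite[Proposition 2.11]{CaKoNi2022}. We
have to follow the odd colours and the colour $0$ through that
relation.

\begin{lemma} \label{lemma:colour}
Let $\sigma$ be a permutation of a finite set, whose points are
coloured independently with probabilities $(m_i)_{i\in J}$. Let $\cE$
be the event that $\sigma$ preserves the colours and fixes every point
of colour $0$. On $\cE$, let $\sigma_{\mathrm{odd}}$ be the
restriction of $\sigma$ to the points of odd colour. Then
$\chi(\sigma)=\bE[1_{\cE}\sgn(\sigma_{\mathrm{odd}})]$.
\end{lemma}

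\begin{proof}
The expectation factors over the cycles. A fixed point contributes
$1$. A cycle of length $q\ge2$ contributes
$\sum_{i\in I}m_i^q\ee_i^{q-1}=\ps_q$.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:tokens}.}
Let $\pi=\{V_1,\ldots,V_h\}$. Put one token on each of the sites
$0,1,\ldots,h$, and call that site its {\em home}. At step $t\in V_j$,
exchange the tokens on the sites $0$ and $j$. The permutation $\sigma$
effected by the $k$ steps has the cycle type of
$\gamma_{j(1)}\cdots\gamma_{j(k)}$, so $\chi(\sigma)=\bu(\pi)$. Colour
the tokens as in Lemma \ref{lemma:colour}. Let $T_t$ be the token on
site $0$ after $t$ steps, and let $i_t$ be its colour.

\vspace{4pt}

{\em Colourings and walks.}
The token with home $0$ is $T_0$, and the token with home $j\ge1$ is
$T_{\min V_j}$. Call $t\in\{0,\ldots,k\}$ {\em final} if $t=k$, or if
$t+1$ is the largest element of its block. If $t$ is not final, then
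$T_t$ is put down at step $t+1$ and picked up again at step
$f_{\pi}(t)$, so $T_{f_{\pi}(t)}=T_t$. If $t$ is final, then
$f_{\pi}(t)$ is $0$ or the least element of a block, and $T_t$ ends at
the home of $T_{f_{\pi}(t)}$.

The largest element of any cycle of $f_{\pi}$ is final. Cut the cycles
after each final element. This produces $h+1$ {\em runs}, beginning at
$0,\min V_1,\ldots,\min V_h$, and $T_t$ is constant along each run. So
the runs correspond bijectively to the tokens. The token of a run ends
at the home of the token of the next run in the same cycle.

It follows that the colourings preserved by $\sigma$ correspond
bijectively to the closed walks satisfying (i) of Definition
\ref{def:walks}. The colouring which corresponds to $\uI$ has
probability
\begin{equation} \label{eqn:prob}
m_{i_0}\prod_{j=1}^hm_{i_{\min V_j}} .
\end{equation}

\vspace{4pt}

{\em The colour $0$.}
If $\{t\}$ is a singleton, then $T_t$ never returns home. So $\cE$
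implies (ii). Assume (i) and (ii). Then an element $t\in Z$ is final
if and only if $f_{\pi}(t)\le t$. A token ends at home if and only if
its run is a whole cycle. For a token of colour $0$, this says that
the cycle is increasing. Thus $\cE$ is exactly the event
$\pi\sim\uI$. On this event (\ref{eqn:prob}) equals $|\wt(\uI,\pi)|$,
which proves the inequality in the proposition.

\vspace{4pt}

{\em The sign.}
At each time, list the odd tokens in the order of the sites which they
occupy. On $\cE$, the sign of $\sigma_{\mathrm{odd}}$ is the product
of the signs of the $k$ successive rearrangements of this list.
Exchanging two even tokens has sign $1$, and exchanging two odd tokens
has sign $-1$. An odd step in $V_j$ has sign $(-1)^{n_j}$, where $n_j$
is the current number of odd tokens on the sites $1,\ldots,j-1$.

So a singleton $\{t\}$ contributes $\ee_{i_t}$, which turns its factor
$m_{i_t}$ in (\ref{eqn:prob}) into $w_{i_t}$. A pair of steps which
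are not odd contributes $1$. Consider a pair $V_j=\{a<b\}$ of odd
steps. The number $n_j$ changes by $\pm1$ at each odd step in
$V_1\cup\cdots\cup V_{j-1}$, and at no other step. Modulo $2$, its
change between $a$ and $b$ is therefore the number of odd pairs
$V_{j'}$, $j'<j$, which cross $V_j$. The odd pairs together contribute
$(-1)^{\cro(\uI,\pi)}$. Lemma \ref{lemma:colour} now gives the
equality in the proposition.
\hfill$\square$
\end{ad-hoc-item}

\section{Moments of the entries, and proof of
Proposition \ref{prop:wick}}

\begin{remark} \label{rem:rules}
We use the following standard rules.

(1) {\em Wick's formula.} The state of a product $y_1\cdots y_q$ with
$y_t\in\{g_{ij}^{(p)},g_{ji}^{(p)}\}$, for distinct $i,j\in I$, is a
sum over the pairings of $\{1,\ldots,q\}$. Each crossing has weight
$\ee_i\ee_j$. A pair $\{a<b\}$ has weight $m_j$ if
$(y_a,y_b)=(g_{ij}^{(p)},g_{ji}^{(p)})$, weight $m_i$ for the opposite
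order, and weight $0$ otherwise. This is the usual formula for a
complex Gaussian variable, and for the Gibbs states of a bosonic or
fermionic oscillator \cite[Section 5.2]{BrRo1997}. The
$\xi_i^{(p)}$ obey the classical Wick formula, with covariance
(\ref{eqn:cov}).

(2) {\em Semicircular moments.} The trace $\tau(S_{p_1}\cdots S_{p_q})$
is $m_0^{q/2}$ times the number of non-crossing pairings which join
only equal $p_t$'s \cite[Lecture 8]{NiSp2006}.

(3) {\em Regrouping.} Consider a product of homogeneous elements, each
from one factor of a graded tensor product. Its state is, up to a
sign, the product over the factors of the states of the ordered
subproducts. Suppose that the positions of the odd elements have been
paired, each pair within one factor. Then the sign is $-1$ raised to
the number of crossings between pairs from different factors. Indeed,
when the product is sorted by factors, two such pairs undergo an odd
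number of mutual interchanges exactly when they cross.
\end{remark}

The next lemma splits condition (iii) of Definition \ref{def:walks}
into a condition on the motion of the particles and a non-crossing
condition for each particle.

\begin{lemma} \label{lemma:cycles}
Let $\rho$ be a permutation of a finite set $Z$ of integers. Let
$L\subseteq Z$ be such that $t-1\in Z$ and $\rho(t-1)=t$ for all
$t\in L$. Let $\pi_L$ be a pairing of $L$, viewed as an involution of
$Z$. The following are equivalent.
\begin{itemize}
\item[(a)] All cycles of $\pi_L\circ\rho$ are increasing.
\item[(b)] All cycles of $\rho$ are increasing, each pair of $\pi_L$
lies within one cycle of $\rho$, and no two pairs in the same cycle
cross.
\end{itemize}
\end{lemma}

\begin{proof}
For a permutation $f$ of $Z$, let $\#f$ be the number of cycles, and
let $\des f$ be the number of $t$ with $f(t)\le t$. Then
$\#f\le\des f$, with equality exactly when all cycles are increasing.

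Let $q=|L|/2$. The permutations $\rho$ and $\pi_L\rho$ differ only at
the points $t-1$ with $t\in L$, and none of these is counted by
$\des\rho$. For a pair $\{a<b\}$ of $\pi_L$, we have
$\pi_L\rho(a-1)=b>a-1$ and $\pi_L\rho(b-1)=a\le b-1$. Hence
$\des(\pi_L\rho)=\des\rho+q$.

Multiplication by a transposition either merges two cycles or cuts one
cycle into two arcs. So $\#(\pi_L\rho)\le\#\rho+q$, with equality if
and only if all $q$ transpositions, applied in turn, cut. This happens
exactly when each pair lies within a cycle of $\rho$, and no two pairs
cross in the cyclic order of that cycle. We have obtained
\[
\#(\pi_L\rho)\le\#\rho+q\le\des\rho+q=\des(\pi_L\rho).
\]
Each of (a) and (b) says that both inequalities are equalities.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:wick}.}
Let $K$ be the set of steps of $\uI$ with both ends in $I$. The other
steps are {\em entrances} (from $I$ to $0$), {\em exits} (from $0$ to
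$I$) and {\em loops} (from $0$ to $0$). Let $L$ be the set of loops.
The set $Z$ consists of the entrances, the loops and, if $i_0=0$, the
number $0$.

A partition $\pi$ satisfying (i) and (ii) of Definition
\ref{def:walks} is the union of three parts, which can be chosen
independently:
\begin{itemize}
\item a partition $\pi_K$ of $K$ which satisfies the reversal
condition in (i);
\item a matching $\pi_E$ of the exits with entrances which reverse
them;
\item a pairing $\pi_L$ of $L$.
\end{itemize}
Suppose that a step outside $K$ has label $0$. Then the left-hand side
of (\ref{eqn:wick}) vanishes, since row and column $0$ of $W$ vanish.
So does the right-hand side, since this step lies in a pair which is
not an $\ell$-pair. From now on, all steps outside $K$ have non-zero
labels.

To any $\pi_E$ as above we associate the permutation $\rho$ of $Z$
given by
\begin{equation} \label{eqn:rho}
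\rho(t)=\begin{cases}
t+1&\text{if $t+1$ is a loop},\\
\pi_E(t+1)&\text{if $t+1$ is an exit},\\
0&\text{if }t=k.
\end{cases}
\end{equation}
Then $f_{\pi}=\pi_L\circ\rho$ on $Z$. Thus condition (iii) is
equivalent to condition (b) of Lemma \ref{lemma:cycles}. We now
compute the left-hand side of (\ref{eqn:wick}) factor by factor,
leaving the crossing signs to the end.

\vspace{4pt}

{\em The steps in $K$.}
A step $t$ with label $0$ gives the scalar $w_{i_t}1_{i_{t-1}=i_t}$.
To the other steps we apply Wick's formula. Two mutually reverse steps
$a<b$ with the same label can be paired, with weight $m_{i_a}$. This
accounts for the off-diagonal entries, and for the term $m_i1_{i=j}$
in (\ref{eqn:cov}). The remaining term of (\ref{eqn:cov}) pairs any
two diagonal steps $a,b$ with the same label, with weight
$-w_{i_a}w_{i_b}$. We regard these two steps as singletons of
$\pi_K$, and $\{a,b\}$ as a block of the partition $\pi'$ of Notation
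\ref{def:partitions}(2). Apart from crossing signs, each $\pi_K$ thus
receives the weight
\begin{equation} \label{eqn:Kpart}
c_{\ell}(\pi_K)\prod_{\{a<b\}\in\pi_K}m_{i_a}
\prod_{\{t\}\in\pi_K}w_{i_t}.
\end{equation}

\vspace{4pt}

{\em The motion of the particles.}
Expanding the sums $\Lambda$ amounts to assigning a particle to each
step outside $K$. Read the product from left to right, and regard
$e_{x,y}$ as moving its particle from $x$ to $y$. An assignment
contributes $0$ unless the moves of each particle form a path which
begins and ends at its starting place. Call the assignment
{\em valid} in that case.

Consider a valid assignment. An entrance brings a particle to $\star$,
and an exit takes one away. By the definition of $\varphi_{i_0}$ and
induction on $t$, after $t$ steps there is exactly one particle at
$\star$ if $t\in Z$, and none otherwise. Partition $Z$ according to
which particle this is. Let $\rho$ be the permutation which traverses
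each block in increasing order.

We claim that $\rho$ has the form (\ref{eqn:rho}), for a matching
$\pi_E$ made of $\ell$-pairs. If $t+1$ is a loop, then $\rho(t)=t+1$.
If $k\in Z$, then $\rho(k)=0$, since the particle which starts at
$\star$ must end there. If $t+1$ is an exit, then the particle goes to
the place $(i_{t+1},\ell(t+1))$. If it moves again, its next move is
an entrance from that place. If not, that place is its starting place,
and its first move was an entrance from there. In both cases the
entrance in question is step $\rho(t)$. So step $\rho(t)$ reverses
step $t+1$ and has the same label, as claimed.

Conversely, let $\pi_E$ be made of $\ell$-pairs, and suppose that all
cycles of the permutation (\ref{eqn:rho}) are increasing. The valid
assignments which lead to $\pi_E$ are obtained by giving distinct
particles to the cycles, as follows. The cycle through $0$, if there
is one, gets the particle which starts at $\star$. In any other cycle
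the least element $a$ is an entrance, and the cycle gets any particle
which starts at $(i_{a-1},\ell(a))$. The $q$-th factorial moment of a
Poisson variable is the $q$-th power of its mean. So the expected
number of these assignments is
\begin{equation} \label{eqn:count}
\prod_a\frac{m_0}{m_{i_{a-1}}},
\end{equation}
where $a$ runs through the least elements of the cycles not
containing $0$.

\vspace{4pt}

{\em The weights outside $K$.}
A pair $\{a<b\}$ of $\pi_E$ carries two scalar factors $\sqrt{m_i}$,
where $i$ is its non-zero colour. If $a$ is the exit, their product
is $m_{i_a}$. If $a$ is the entrance, their product is $m_{i_{a-1}}$.
The latter case means that $\rho(b-1)=a\le b-1$, so it occurs exactly
for the numbers $a$ which appear in (\ref{eqn:count}). The
corresponding factor of (\ref{eqn:count}) changes $m_{i_{a-1}}$ into
$m_0=m_{i_a}$. So every pair of $\pi_E$ gets the weight $m_{i_a}$.

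Each particle also contributes $\tau$ of the ordered product of the
$S_{\ell(t)}$, over the loops $t$ in its cycle. By Remark
\ref{rem:rules}(2), this gives a sum over the pairings $\pi_L$ which
are made of $\ell$-pairs, respect the cycles of $\rho$, and are
non-crossing within each cycle. Each pair $\{a<b\}$ has weight
$m_0=m_{i_a}$.

By Lemma \ref{lemma:cycles}, the couples $(\pi_E,\pi_L)$ which have
appeared are exactly those made of $\ell$-pairs and satisfying (iii).
Multiplying by (\ref{eqn:Kpart}) and by $m_{i_0}$, we obtain the terms
on the right-hand side of (\ref{eqn:wick}), up to the crossing signs.

\vspace{4pt}

{\em The signs.}
An entry is odd exactly when its step is odd, and each pair of $\pi$
lies within one tensor factor. Crossings of odd pairs from different
factors are counted by Remark \ref{rem:rules}(3). Crossings within one
fermionic oscillator are counted by Remark \ref{rem:rules}(1).
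Finally, if $t_1<\cdots<t_{2q}$ are the entrances and exits of one
particle, then $\pi_E$ pairs only neighbours in their cyclic order.
So two odd pairs of the same particle never cross. The total sign is
$(-1)^{\cro(\uI,\pi)}$.
\hfill$\square$
\end{ad-hoc-item}

\section{A replacement argument, and proof of Theorem \ref{thm:main}(2)}

We use Lindeberg's method; for earlier non-commutative versions, see
\cite{Ka2007,BaCe2018}. Each summand will be replaced by a long
normalized sum of other $v_j$'s, so that all operators stay bounded.

\begin{lemma} \label{lemma:duhamel}
Let $R,X\in\cM$ be selfadjoint, let $\theta\in\bR$, and put
$h_X(x):=\tr e^{\im\theta(R+xX)}$ for $x\in\bR$. Then
$|h_X'''(x)|\le|\theta|^3\|X\|_3^3$.
\end{lemma}

\begin{proof}
Write $U(t)=e^{\im\theta t(R+xX)}$. By Duhamel's formula,
$h_X'''(x)$ equals
\[
6(\im\theta)^3\int_{0<t_1<t_2<t_3<1}
\tr\bigl(U(t_1)XU(t_2-t_1)XU(t_3-t_2)XU(1-t_3)\bigr)\,dt .
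\]
The domain has volume $1/6$, and H\"older's inequality bounds the
integrand by $\|X\|_3^3$.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Theorem \ref{thm:main}(2).}
Fix $n$. Choose disjoint sets
$B_1,\ldots,B_n\subseteq\{n+1,n+2,\ldots\}$ of a common size $N$, and
put
\[
y_j:=\frac1{\sqrt N}\sum_{l\in B_j}v_l,\qquad
R_j:=\frac{y_1+\cdots+y_{j-1}+v_{j+1}+\cdots+v_n}{\sqrt n}.
\]
By Lemma \ref{lemma:fresh}(2), for all integers $a,b,c\ge0$ we have
\begin{gather*}
\tr(R_j^av_jR_j^b)=0=\tr(R_j^ay_jR_j^b),\\
\tr(R_j^av_jR_j^bv_jR_j^c)=\tr(R_j^ay_jR_j^by_jR_j^c).
\end{gather*}
Take $R=R_j$ in Lemma \ref{lemma:duhamel}. Expanding the exponential,
we see that $h_{v_j}$ and $h_{y_j}$ agree at $0$ up to order two.
Apply Taylor's formula at $x=1/\sqrt n$, and sum over $j$. The sum
telescopes, and $(y_1+\cdots+y_n)/\sqrt n$ has law $\mu_{nN}$. Hence
\[
\bigl|\tr e^{\im\theta s_n}-\tr e^{\im\theta s_{nN}}\bigr|
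\le\frac{|\theta|^3}{6\sqrt n}
\bigl(\|v_1\|_3^3+\|y_1\|_3^3\bigr).
\]
By (\ref{eqn:lowmoments}), we have $\|v_1\|_3^3\le2(1-\ps_3)$,
$\|v_1\|_4^4\le4(1-\ps_3)$ and $\|y_1\|_2^2=1-\ps_3$. As
$N\to\infty$, the moment $\tr(y_1^4)$ tends to a sum over three
pairings, in which each term is at most $\|v_1\|_4^4$ in modulus.
Since $\|y_1\|_3^3\le\|y_1\|_2\|y_1\|_4^2$, it follows that
$\limsup_N\|y_1\|_3^3\le\sqrt{12}\,(1-\ps_3)$. We let $N\to\infty$ and
use $2+\sqrt{12}<6$.
\hfill$\square$
\end{ad-hoc-item}

\begin{remark} \label{rem:sharp}
The measures $\mu_n$ and $\mu_{\omega}$ have the same first two
moments. Their third moments are $2(\ps_4-\ps_2)/\sqrt n$ and $0$. So
as $\theta\to0$, the left-hand side of (\ref{eqn:rate}) divided by
$|\theta|^3$ tends to $|\ps_2-\ps_4|/(3\sqrt n)$. The order $1/\sqrt n$
in (\ref{eqn:rate}) is therefore optimal whenever $\ps_2\neq\ps_4$.
This includes the block characters with $d\ge2$.
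\end{remark}

\section{Densities, and proof of Theorem \ref{thm:main}(3) and
Corollary \ref{cor:examples}}

In this section $r=1$, and we omit the superscripts $(p)$.

\begin{notation-and-remark} \label{def:pieces}
Let $\Sigma:=\{w_i:i\in J\}$. For $w\in\Sigma\setminus\{0\}$, let
$d_w$ be the number of $i$ with $w_i=w$.

Formula (\ref{eqn:multi}) remains true if projections $1_{\{w\}}(A)$
and $1_{\{w\}}(W)$ are inserted at corresponding positions on the two
sides. Indeed, it is true for the polynomials $(1-(t-w)^2/4)^N$, which
are bounded by $1$ on $[-1,1]$ and tend pointwise to $1_{\{w\}}$. On
the right we can let $N\to\infty$ by dominated convergence. On the
left we can do so uniformly in $n$, by H\"older's inequality, because
$\sup_n\|s_n\|_q<\infty$ for all finite $q$.

By the method of moments, the measures
$B\mapsto\tr(1_{\{w\}}(A)1_B(s_n))$ therefore converge weakly to a
positive measure $\nu_w$ with moments $\Phi(1_{\{w\}}(W)M^k)$, and
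$\mu_{\omega}=\sum_{w\in\Sigma}\nu_w$. We put
$\lambda:=\sum_{w\in\Sigma}w\,\nu_w$.
\end{notation-and-remark}

The first step is to average over the Gaussian diagonal, in the spirit
of Wegner's estimate \cite{We1981}.

\begin{lemma} \label{lemma:ibp}
Let $B$ be a Borel set of Lebesgue measure zero. Then
$\nu_w(B)=d_w\sgn(w)\lambda(B)$ for all $w\in\Sigma\setminus\{0\}$.
If $m_0>0$, then $\lambda(B)=0$.
\end{lemma}

\begin{proof}
For $j\in J$ with $m_j>0$, put $\eta_j:=\ee_jz_j/\sqrt{m_j}$. Then
$\bE[\eta_j\xi_i]=\ee_j1_{i=j}-w_i$ for all $i\in I$. We choose a
Gaussian variable $\eta$, a diagonal matrix $D$ and a signed measure
$\lambda'$ in one of two ways. For $w\neq0$, take
\[
\eta=\frac1{d_w}\sum_{j:\,w_j=w}\eta_j,\qquad
D=\frac{\sgn w}{d_w}1_{\{w\}}(W)-W,\qquad
\lambda'=\frac{\sgn w}{d_w}\nu_w-\lambda .
\]
If $m_0>0$, we may instead take $\eta=\eta_0$, $D=-W$ and
$\lambda'=-\lambda$. We must show that $\lambda'$ is absolutely
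continuous.

In both cases $D_{ii}=\bE[\eta\xi_i]$ for $i\in I$, and $D_{00}=0$.
Also $\Phi(M^aDM^b)=\int t^{a+b}\,d\lambda'$, by Remark
\ref{def:pieces} and the trace property of $\tr$.

For finite $F\subseteq J$, let $M_F$ and $D_F$ be the $F\times F$
corners. The functional $\Phi_F(Y)=\sum_{i\in F}m_i\varphi_i(Y_{ii})$
on $F\times F$ matrices is positive. Gaussian integration by parts,
applied to each walk, gives
\[
\Phi_F(\eta M_F^k)=\sum_{a+b=k-1}\Phi_F(M_F^aD_FM_F^b).
\]
As $F\uparrow J$, the right-hand side tends to
$\int kt^{k-1}\,d\lambda'$, by absolute convergence. For a real
polynomial $f$, the Cauchy--Schwarz inequality gives
$|\Phi_F(\eta f(M_F))|^2\le\bE[\eta^2]\,\Phi_F(f(M_F)^2)$. In the
limit,
\[
\Bigl|\int f'\,d\lambda'\Bigr|^2\le\bE[\eta^2]\int f^2\,d\mu_{\omega}.
\]
So there is a $\psi\in L^2(\mu_{\omega})$ with
$\int f'\,d\lambda'=\int f\psi\,d\mu_{\omega}$ for all polynomials
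$f$. Since $|\lambda'|\le2\mu_{\omega}$ and $\mu_{\omega}$ integrates
every $e^{C|t|}$, this extends to $f(t)=e^{\im\theta t}$ by summing
the Taylor series. The Fourier transform of $\lambda'$ is thus bounded
and $O(1/|\theta|)$. It belongs to $L^2(\bR)$, so $\lambda'$ has a
density.
\end{proof}

The colour $0$ has no Gaussian diagonal entry. For it, we use the
density of the semicircle law instead.

\begin{lemma} \label{lemma:zero}
If $\mu_{\omega}-\nu_0$ is absolutely continuous, then so is $\nu_0$.
\end{lemma}

\begin{proof}
The measure $\nu_0$ has mass $m_0$, so we may assume $m_0>0$. Put
$P=1_{\{0\}}(A)$ and $Q=1-P$. On $L^2(\cM,\tr)$, left multiplication
by $s_n$ commutes with right multiplication by $Ps_nP$. Let
$\kappa_n$ be their joint spectral measure on $\bR^2$, at the vector
$P$. Its first marginal tends to $\nu_0$. The moments of its second
marginal tend to $m_0\varphi_0(g_{00}^k)=m_0\tau(S_1^k)$. So a
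subsequence of $(\kappa_n)$ has a weak limit $\kappa$, whose first
marginal is $\nu_0$ and whose second marginal is a multiple of a
semicircle law.

The difference of the two multiplications sends $P$ to
$s_nP-Ps_nP=Qs_nP$. Hence, for continuous $f:\bR\to[0,1]$,
\[
\int f(x)(x-y)^2\,d\kappa_n
=\tr\bigl(f(s_n)Qs_nPs_nQ\bigr)
\le\|f(s_n)Q\|_2\,\|s_n\|_4^2 .
\]
The integrand is continuous and non-negative. Passing to the limit, we
get a constant $C$, independent of $f$, such that
\[
\int f(x)(x-y)^2\,d\kappa
\le C\Bigl(\int f^2\,d(\mu_{\omega}-\nu_0)\Bigr)^{1/2}.
\]
Let $B$ be a compact set of Lebesgue measure zero, and let $f$
decrease to $1_B$. We find that $x=y$ holds $\kappa$-almost everywhere
on $B\times\bR$. Therefore
$\nu_0(B)=\kappa(B\times\bR)\le\kappa(\bR\times B)=0$. The lemma
follows by inner regularity.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Theorem \ref{thm:main}(3).}
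For the trivial and sign characters, $u_j=A=\pm1$ and $s_n=0$. Let
$\chi$ be any other extremal character, and let $B$ be a Borel set of
Lebesgue measure zero.

\vspace{4pt}

{\em Case 1. Either $m_0>0$, or $I$ is infinite, or both signs occur
among the $w_i$.}
We claim that $\lambda(B)=0$. For $m_0>0$ this is part of Lemma
\ref{lemma:ibp}. In the other two situations it follows from the same
lemma, because the numbers $d_w\sgn(w)\lambda(B)$ are non-negative and
have a finite sum. So $\nu_w(B)=0$ for all $w\neq0$. Since $B$ was
arbitrary, Lemma \ref{lemma:zero} completes this case.

\vspace{4pt}

{\em Case 2. $m_0=0$, $I=\{1,\ldots,d\}$ with $d\ge2$, and the $w_i$,
$i\in I$, have one sign.}
Now there are no fermions, and the index $0$ can be dropped. For given
values of the classical Gaussian entries, $M$ acts on the span of the
vectors $e_i\otimes e_{\mathbf n}$. Here $i\in I$, and
$\mathbf n=(n_{ab})$ lists the levels of the oscillators, indexed by
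the couples with $m_a>m_b$. By Definition \ref{def:factors}(b), $M$
connects only basis vectors with the same value of
\[
\sum_{m_a>m_b}(m_a-m_b)\,n_{ab}-m_i .
\]
Each value is taken finitely many times. So $M$ is a direct sum of
finite Hermitian random matrices. Comparing moments, we see that
$\mu_{\omega}$ is a countable convex combination of their expected
spectral measures at basis vectors. It is enough to show that each
summand almost surely has no eigenvalue in $B$.

By (\ref{eqn:cov}), the vector $\xi=(\xi_1,\ldots,\xi_d)$ has a
density on the hyperplane $\sum_i\xi_i=0$. It is independent of the
other entries. Choose a vector $h$ in this hyperplane with no zero
coordinate. Along a line $\xi+th$, a given summand has the form
$H+tD$, with $H$ Hermitian and $D$ real, diagonal and invertible. By
Rellich's theorem \cite[Section II.6]{Ka1976}, the eigenvalues of such
a family can be numbered so as to be real-analytic in $t\in\bR$. None
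of them is constant, because $t\mapsto\det(H+tD-x)$ is a non-zero
polynomial for every $x$. The preimage of $B$ under a non-constant
real-analytic function has measure zero. Fubini's theorem finishes the
proof.
\hfill$\square$
\end{ad-hoc-item}

\begin{ad-hoc-item}
{\bf Proof of Corollary \ref{cor:examples}.}
(1) Here $J=\{0,1\}$, $m_1=a$ and $m_0=1-a$, and $\xi:=M_{11}$ has
variance $c$. There is a single place $x$ other than $\star$. Each
particle has one semicircular element. These elements commute and are
independent, so we may treat them as the random variables $y_j$.

Suppose that there are $n$ particles in all. Consider the basis vector
with matrix index $1$ and all particles at $x$. For $1\le j\le n$,
consider also the basis vector with matrix index $0$, particle $j$ at
$\star$, and the other particles at $x$. The span of these $n+1$
vectors, numbered $0,1,\ldots,n$, is invariant under $M$, and $M$ acts
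on it by $H_n$. There are $N$ particles for $\varphi_1$ and $N+1$ for
$\varphi_0$. Hence
\[
\Phi(M^k)=a\,\bE\bigl[(H_N^k)_{0,0}\bigr]
+(1-a)\,\bE\bigl[(H_{N+1}^k)_{N+1,N+1}\bigr].
\]
We have $(1-a)\,\mathbb{P}(N=n-1)=a\,n\,\mathbb{P}(N=n)$. By symmetry
in the $y_j$, the second term therefore equals
$a\,\bE\sum_{j=1}^N(H_N^k)_{j,j}$. So $\Phi(M^k)=a\,\bE\Tr H_N^k$.
This gives (\ref{eqn:arrow}), since $\mu_{\omega}$ is determined by
its moments.

Almost surely the $y_j$ are distinct. Then $F$ is an increasing
bijection from each of the $N+1$ components of
$\bR\setminus\{y_1,\ldots,y_N\}$ onto $\bR$. Since
$\det(t-H_N)=(F(t)-\xi)\prod_j(t-y_j)$, the eigenvalues of $H_N$ are
the $N+1$ solutions of $F(t)=\xi$. Integrating over $\xi$, with the
substitution $\xi=F(t)$ on each component, gives (\ref{eqn:density}).

(2) Here $m_0=0$, and (\ref{eqn:cov}) shows that $\xi_1=\xi_2$ almost
surely, with variance $c$. Thus $M=\xi_1\cdot1+Y$, where $Y$ has zero
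diagonal and off-diagonal entries $g_{12},g_{21}$. The two summands
commute and are independent. Since $m_1+m_2=1$, the entry $g_{12}$ is
a partial isometry, so $Y^3=Y$. Moreover $\Phi(Y)=0$ and
$\Phi(Y^2)=2m_1m_2=2c$. The law of $Y$ is therefore
$c\,\delta_{-1}+(1-2c)\,\delta_0+c\,\delta_1$.
\hfill$\square$
\end{ad-hoc-item}

\end{document}
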